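\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\pib}{\overline\pi}
\newcommand{\rs}{\rho_\star}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp convergence rates and long-time propagation of chaos\\ for household SIS epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the McKean--Vlasov limit of the SIS household epidemic, for arbitrary local infection rates and any household size distribution with a finite mean. If $R_*>1$, we show that the process converges to its endemic equilibrium at exponential rate at least $\lambda_G\rs$, where $\lambda_G$ is the global infection rate and $\rs$ the endemic prevalence. If $R_*\le1$, the prevalence at time $t$ is at most $(1+\lambda_Gt/R_*)^{-1}$. Both rates are optimal. With the standard local rates and $R_*>1$, we also show that the prevalence in a population of $M$ individuals, conditioned on survival, is within $O(M^{-1/2})$ of the non-linear prevalence in mean, uniformly in time and in the household sizes. These results strengthen theorems of Forien and Pardoux, which require a second moment and give no rate.
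\end{abstract}

\section{Introduction}

In this paper, we determine how fast an SIS epidemic in a large population of households approaches its equilibrium, and for how long a finite population follows this behaviour. Each individual is either susceptible or infectious. An infectious individual contacts its housemates at a rate which may depend on the size of the household, contacts uniformly chosen members of the population at rate $\lambda_G$, and returns to the susceptible state at rate $\gamma$.

The threshold parameter $R_*$ of this model was identified by Ball \cite{Ball}. Neal \cite{Neal06} studied the convergence to the endemic equilibrium and the Gaussian fluctuations. Ball, Britton and Neal \cite{BBN} showed that $R_*$ and the equilibrium depend on the infectious period only through its mean. Britton and Neal \cite{BN} proposed approximations of the extinction time, whose asymptotics are known in the absence of households \cite{AD}.

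The closest work to ours is that of Forien and Pardoux \cite{FP}, who allow unbounded household sizes with a finite second moment. They prove that the limiting McKean--Vlasov equation is well posed and that propagation of chaos holds in the sense of \cite{Sz}. They then show that the non-linear process converges to an endemic law if $R_*>1$ and to zero otherwise. None of these limits comes with a rate. They also suggest that their results should extend to the local rates of \cite{Neal06}, probably under a stronger moment condition.

We prove the three results for all local rates, assuming only a first moment, without which the equation cannot be written. Our main theorem makes the large time behaviour quantitative. If $\rho(t)$ is the prevalence and $\rs>0$ its endemic value, then
\[
\rho(t)\le\frac{\rs}{1-(1-\rs)e^{-\lambda_G\rs t}},
\]
and $\rho$ is bounded below by a logistic curve with the same limit and the same rate. The upper bound is attained when there are no households. Thus, for given $\lambda_G$ and $\rs$, no household structure relaxes more slowly than the homogeneous one.

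Since these bounds are uniform over size distributions, they can be applied to the empirical distribution of any finite population. For the local rates of \cite{FP}, this yields estimates valid at all times, with no hypothesis on the sizes. Above the threshold one has to condition on survival; a similar device is used for the Curie--Weiss model in \cite{JLB}.

Here is the idea of the proof. Following \cite{FP}, we freeze the global infection pressure and study the resulting forced process. Harris' duality \cite{H78} expresses its mean in terms of an isolated household. (At equilibrium, this is the known link between prevalence and invasion probability, see \cite{Neal08,WS}.) We then run the isolated household on the clock given by its cumulated number of infectives. This clock is faster than real time, so the change has a definite sign when the pressure is monotone. It leads to the equation for the survival probability of a splitting tree, and our test functions are modelled on the scale functions of Lambert \cite{Lam}. Bounding extinction times by those of linear fractional processes is an older idea, see Agresti \cite{Ag}. Finally, we trap the finite population between two forced processes.

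Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:forced} deals with the forced process. Existence and uniqueness, propagation of chaos and the large time bounds are proved in Sections~\ref{sec:exist}, \ref{sec:chaos} and~\ref{sec:large}. Section~\ref{sec:finite} treats finite populations over long times.

\section{Definition of the model}\label{sec:model}

Fix $\lambda_G,\gamma>0$ and any sequence $a_n\ge0$, $n\geq 1$. In a household of size $n$, an infective contacts each housemate at rate $a_n$. The model of \cite{FP} has $a_n=\lambda_L/(n-1)$ for $n\ge2$; we call these the \emph{standard rates}. The model of \cite{Neal06} has $a_n=\lambda_L$. Let $\X=\{(n,k)\in\mathbb Z^2:n\ge1,\ 0\le k\le n\}$.

\begin{definition}[SIS household model]
Given $(\nu_i,X_i(0))\in\X$ for $1\le i\le N$, let $(X^N_i(t))_{i\le N}$ be the Markov chain started from $(X_i(0))_{i\le N}$ in which $X_i^N$ decreases by one at rate $\gamma X^N_i$ and increases by one at rate $(\nu_i-X_i^N)(a_{\nu_i}X_i^N+\lambda_G\rho^N)$, where
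\[
M=\sum_{i=1}^N\nu_i,\qquad \rho^N(t)=\frac1M\sum_{i=1}^NX^N_i(t).
\]
Its extinction time is $\tau=\inf\{t:\rho^N(t)=0\}$.
\end{definition}

Let $\mu$ be a probability measure on $\X$. We always assume that its first marginal $\pi$ has a finite mean $\pib$. The \emph{non-linear Markov process} with initial law $\mu$ is the solution of
\begin{equation}\label{MK}
\begin{split}
X(t)=X(0)&+P_{inf}\Big(\int_0^t(\nu-X(s))\big(a_\nu X(s)+\lambda_G\rho(s)\big)ds\Big)\\
&-P_{rec}\Big(\gamma\int_0^tX(s)ds\Big),\qquad\qquad \rho(t)=\E[X(t)]/\pib .
\end{split}
\end{equation}
Here $(\nu,X(0))\sim\mu$ and the standard Poisson processes $P_{inf}$, $P_{rec}$ are independent. We call $\rho$ the prevalence, set $\rho_0=\rho(0)$, and write $\mu_t$ for the law of $(\nu,X(t))$.

Under $\P_n$, let $I(t)$ be the number of infectives in an isolated household of size $n$, with $I(0)=1$. It jumps up at rate $a_nI(n-I)$ and down at rate $\gamma I$. Under $\P^+$, the size is drawn from $\pi^+(n)=n\pi(n)/\pib$. Put
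\[
T=\int_0^\infty I(t)dt,\qquad R_*=\lambda_G\E^+[T]\in(0,\infty].
\]
The variable $T$ is almost surely finite, and (see \cite{Ball}, or \cite[Section~3.3]{BBN})
\[
\E_n[T]=\frac1\gamma\sum_{\ell=0}^{n-1}\prod_{j=1}^\ell\frac{a_n(n-j)}\gamma .
\]
For standard rates with $\lambda_L>\gamma$, pick $q\in(0,1)$ with $(1-q)\lambda_L>\gamma$. The term $\ell=\lfloor qn\rfloor$ shows that, for some $c>0$,
\begin{equation}\label{growth}
\E_n[T]\ge c\,e^{cn},\qquad n\ge1 .
\end{equation}

The map $x\mapsto1-\E^+[e^{-\lambda_GxT}]$ is strictly concave, with slope $R_*$ at $0$. Its largest fixed point $\rs\in[0,1)$ is therefore positive if and only if $R_*>1$. We set
\begin{equation}\label{alpha}
\alpha=\lambda_G\rs,\qquad\text{so that}\qquad \E^+[e^{-\alpha T}]=1-\rs .
\end{equation}

\section{Main results}\label{sec:results}

\paragraph{Existence and uniqueness of the non-linear process.}
Unless the standard rates are mentioned, the sequence $(a_n)$ is arbitrary.

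\begin{theorem}\label{thm:exist}
If $\rho_0>0$, equation \eqref{MK} has a unique solution. For standard rates, this also holds when $\rho_0=0$.
\end{theorem}

\paragraph{Propagation of chaos.}
The convergence to the non-linear process needs no further moment either.

\begin{theorem}\label{thm:chaos}
Let $(\nu_i,X_i(0))_{i\ge1}$ be i.i.d.\ with law $\mu$, and $\rho_0>0$. The household models can be coupled with i.i.d.\ copies $(\nu_i,X_i)$ of the non-linear process so that the following holds almost surely, for every $t$. For each $i$, we have $X_i^N=X_i$ on $[0,t]$ for all large $N$, and the proportion of indices $i\le N$ for which this equality fails tends to $0$.
\end{theorem}

In particular, the empirical measure of the trajectories converges almost surely to the law of the non-linear process.

\paragraph{Large time behaviour of the non-linear Markov process.}
Let
\[
\mu_\infty(n,k)=\frac{\pi(n)}{Z_n}\binom nk\prod_{j=0}^{k-1}\frac{\alpha+a_nj}\gamma ,
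\]
where $Z_n$ makes the first marginal equal to $\pi$. By detailed balance, this law is stationary for a household under the constant pressure $\alpha$. Let $d(\mu_t,\mu_\infty)$ be the infimum of $\E|X-X'|$ over all $(\nu,X,X')$ with $(\nu,X)\sim\mu_t$ and $(\nu,X')\sim\mu_\infty$. It dominates the total variation distance. The following is our main result.

\begin{theorem}[Sharp rates of convergence]\label{thm:large}
Assume that $\rho_0>0$.
\begin{enumerate}
\item[(i)] Let $R_*\in(1,\infty]$, and put $c_0=e^{-1}(1-e^{-\lambda_G/(e\gamma)})$ and $p=c_0\min(\rho_0,\rs)$. Then
\begin{equation}\label{logistic}
\frac{p\,\rs}{p+(1-p)e^{-\alpha(t-1/\gamma)}}\le\rho(t)\le\frac{\rs}{1-(1-\rs)e^{-\alpha t}},
\end{equation}
the lower bound for $t\ge1/\gamma$ and the upper bound for $t\ge0$. Moreover, with $C$ depending only on $\lambda_G/\gamma$,
\begin{equation}\label{wass}
d(\mu_t,\mu_\infty)\le C\,\frac{\pib}{\rho_0}\,e^{-\lambda_G\rs t},\qquad t\ge0 .
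\end{equation}
\item[(ii)] If $R_*\le1$, then
\begin{equation}\label{critical}
\rho(t)\le\frac1{1+\lambda_Gt/R_*},\qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] If $\pi=\delta_1$ and $R_*\ge1$, then $\rho'=\lambda_G\rho(\rs-\rho)$. For $\rho_0=1$, the upper bound in \eqref{logistic} (or \eqref{critical}, when $R_*=1$) is then an equality at all times. The same example shows that neither the exponent nor the order $1/\rho_0$ in \eqref{wass} can be improved.
\item[(ii)] One might expect exponential decay when $R_*<1$. This is false: by Proposition~\ref{prop:slow}, the power of $t$ in \eqref{critical} cannot be improved for any value of $R_*<1$, even for standard rates and sizes with an exponential moment.
\end{enumerate}
\end{remark}

\paragraph{Finite populations over long times.}
We now take a deterministic population, with arbitrary household sizes and at least one infective. In the next statement, $\rho$, $R_*$ and $\rs$ refer to the law $\mu=N^{-1}\sum_i\delta_{(\nu_i,X_i(0))}$.

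\begin{theorem}[Uniform in time estimates]\label{thm:finite}
Assume standard rates.
\begin{enumerate}
\item[(i)] Suppose that $\min(\rho_0,\rs)\ge\delta>0$. There are $C,c>0$, depending only on $\delta,\lambda_L,\lambda_G,\gamma$, such that for all $t\ge0$ and $x>0$,
\begin{equation}\label{conc}
\P\Big(\sup_{t\le s\le t+1}|\rho^N(s)-\rho(s)|>x\Big)\le Ce^{-cMx^2}+C(1+t)e^{-cM},
\end{equation}
and
\begin{equation}\label{cond}
\sup_{t\ge0}\E\big[\,|\rho^N(t)-\rho(t)|\ \big|\ \tau>t\big]\le\frac C{\sqrt M}.
\end{equation}
\item[(ii)] Suppose that $R_*\le1$. With $C$ depending only on $\lambda_L,\lambda_G,\gamma$,
\begin{equation}\label{sub}
\sup_{t\ge0}\E|\rho^N(t)-\rho(t)|\le C\min\Big\{\frac1{(1-R_*)\sqrt M},\ \frac1{M^{1/4}}\Big\}.
\end{equation}
If $\lambda_L<\gamma$, the right hand side can be replaced by $C/\sqrt M$, including when $R_*=1$.
\end{enumerate}
\end{theorem}

In case (i), the epidemic thus survives for a time exponential in $M$, and the quasi-stationary prevalence is $\rs+O(M^{-1/2})$. The order $M^{-1/2}$ is optimal, by the central limit theorem for the homogeneous model \cite[Chapter~11]{EK}. Remark~\ref{rem:iid} transfers (i) to i.i.d.\ households.

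We do not obtain the order $M^{-1/2}$ uniformly near the threshold. The constants in (i) deteriorate as $\delta\to0$, and we do not claim that the exponent $1/4$ is sharp when $R_*=1$ and $\lambda_L\ge\gamma$.

\section{The forced process}\label{sec:forced}

\subsection{Graphical construction and duality}

Given the sizes and the initial infectives, take the following independent Poisson processes:
\begin{itemize}
\item for each individual, recovery marks at rate $\gamma$;
\item for each ordered pair in a household of size $n$, arrows at rate $a_n$;
\item for each individual, \emph{seeds} $(s,u)\in\R_+^2$ with intensity $ds\,du$. We call $u$ the height of the seed.
\end{itemize}
A path moves forward in time, may follow arrows, and avoids recovery marks. For a bounded measurable $h\ge0$, call the seed $(s,u)$ active if $u\le h(s)$. The \emph{forced process} $\eta^h_t$ is the set of individuals reached at time $t$ by a path from an initial infective or from an active seed. It is increasing in $h$ and in the initial set, and different households evolve independently.

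For one household with initial law $\mu$, the process $|\eta^h_t|$ has the law of the solution of \eqref{MK} with $\lambda_G\rho$ replaced by $h$. We put
\[
\Phi_t(h)=\E|\eta^h_t|/\pib .
\]
This is continuous in $t$, by dominated convergence.

The set $\zeta_t$ of infectives of the finite model is built in the same way, a seed being active if $u\le\lambda_G\rho^N(s^-)$. It is a contact process with symmetric rates, since global infections amount to a rate $\lambda_G/M$ for each pair. It is therefore self-dual \cite{H78}: with the initial set as a subscript,
\begin{equation}\label{selfdual}
\P_A(\zeta_t\cap A'\ne\emptyset)=\P_{A'}(\zeta_t\cap A\neq\emptyset).
\end{equation}

For an individual $o$ and $0\le r\le t$, let $\xi^o_r$ be the set of $j$ such that a path leads from $(j,t-r)$ to $(o,t)$. Reversing time and arrows preserves the law of the construction. So $\xi^o$ is an isolated household epidemic started from $\{o\}$, which we continue after time $t$.

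Under $\P^+$, we draw $(\nu,X(0))$ from $\mu^+(n,k)=n\mu(n,k)/\pib$, choose $o$ uniformly in the household, and identify $I(r)$ with $|\xi^o_r|$.

\begin{lemma}[Duality]
Let $\chi_t$ be the indicator of the event that $\xi^o_t$ contains no initial infective. Then
\begin{equation}\label{dual}
\Phi_t(h)=1-\E^+\big[\chi_te^{-S_t(h)}\big],\qquad S_t(h)=\int_0^th(t-r)I(r)dr .
\end{equation}
In particular $\Phi_t$ is non-decreasing and concave. Also, $\Phi_t(0)\ge\rho_0e^{-\gamma t}$.
\end{lemma}

\begin{proof}
We have $\Phi_t(h)=\P^+(o\in\eta_t^h)$. The individual $o$ is susceptible at time $t$ exactly when $\chi_t=1$ and the set $\{(j,t-r):j\in\xi^o_r,\ r\le t\}$ carries no active seed. Given $\xi^o$ and the initial set, the number of such seeds is Poisson with mean $S_t(h)$. For the last claim, count the initial infectives with no recovery mark before $t$.
\end{proof}

\subsection{Comparison and influence}

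A bounded measurable $y\ge0$ is a \emph{supersolution} if $y(t)\ge\Phi_t(\lambda_Gy)$ for all $t$, and a \emph{subsolution} if the reverse inequality holds.

\begin{lemma}[Comparison]\label{lem:comp}
If $\rho_0>0$, $z$ is a subsolution and $y$ is a supersolution, then $z\le y$.
\end{lemma}

\begin{proof}
We use Krasnosel'skii's argument for concave operators \cite{Kr}. Fix $t$, and let $\theta$ be the largest number in $[0,1]$ such that $\theta z\le y$ on $[0,t]$. Since $z\le1$, for $s\le t$,
\[
y(s)\ge\Phi_s(\theta\lambda_Gz)\ge\theta z(s)+(1-\theta)\Phi_s(0)\ge\big(\theta+(1-\theta)\rho_0e^{-\gamma t}\big)z(s).
\]
Hence $\theta=1$.
\end{proof}

\begin{lemma}[Influence of one individual]\label{lem:infl}
Assume standard rates and $h\ge h_0\ge0$. Add to $\eta^h_s$ one member $j$ of a household of size $n$. Whatever $\eta_s^h$, the expected number of additional infectives at time $s+r$ is at most
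\[
\E_n\big[I(r)e^{-h_0\int_0^rI}\big]\le\E_n[I(r)]\le e^{(\lambda_L-\gamma)r}.
\]
If $h_0>0$, the first quantity is also at most $(1+2\lambda_L/h_0)e^{-h_0r/2}$.
\end{lemma}

\begin{proof}
An individual $o$ is affected only if $j\in\xi^o_r$ and no active seed after time $s$ leads to $(o,s+r)$. This has probability at most $\E[1_{\{j\in\xi_r^o\}}\exp(-h_0\int_0^r|\xi^o|)]$. This quantity is symmetric in $o$ and $j$, by exchangeability, and summing over $o$ gives the first bound. The second holds because $I$ jumps up at rate at most $\lambda_LI$.

For the last one, let $f(0)=0$ and $f(k)=k+2\lambda_L/h_0$ for $k\ge1$. The generator $Q$ of $I$ satisfies
\[
Qf(k)-h_0kf(k)\le\lambda_Lk-h_0kf(k)\le-\tfrac12h_0f(k),
\]
and the Feynman--Kac formula concludes.
\end{proof}

\section{Existence and uniqueness of the non-linear Markov process}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
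Once the function $\rho$ is prescribed, the first equation in \eqref{MK} is solved uniquely, jump by jump. So we must show that $\rho=\Phi(\lambda_G\rho)$ has a unique solution. The iterates of this map started from $0$ increase and are bounded by $1$. Their limit is a solution, by \eqref{dual} and dominated convergence. If $\rho_0>0$, uniqueness follows from Lemma~\ref{lem:comp}.

If $\rho_0=0$ and the rates are standard, \eqref{dual} gives $\rho(t)\le\lambda_G\int_0^te^{\lambda_Lr}\rho(t-r)dr$. Then $\rho=0$ by Gronwall's lemma.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

A relative perturbation of the pressure produces a strictly smaller relative perturbation of the prevalence. The next lemma quantifies this, and uses it to trap the finite model.

\begin{lemma}\label{lem:trap}
Suppose that $\rho\ge\delta>0$ on $[0,t]$, and let $\kappa=\lambda_G\delta^3/16$. Let $\epsilon:[0,t]\to(0,1/2]$ be continuous, with $\epsilon(s-r)\le(1+\kappa r)\epsilon(s)$ for $0\le r\le s\le t$. Put $h^\pm=(1\pm\epsilon)\lambda_G\rho$. Then
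\begin{equation}\label{strict}
|\Phi_s(h^\pm)-\rho(s)|\le\epsilon(s)\big(\rho(s)-\delta^2/8\big),\qquad s\le t .
\end{equation}
Let $\eta^\pm$ be the forced processes of a finite population, with pressures $h^\pm$ and initial set $\zeta_0$. On the event
\[
\Omega_\epsilon=\Big\{\big|M^{-1}|\eta^\pm_s|-\Phi_s(h^\pm)\big|\le\epsilon(s)\delta^2/8\ \text{ for both signs and all }s\le t\Big\},
\]
we have $\eta^-_s\subset\zeta_s\subset\eta^+_s$ and $|\rho^N(s)-\rho(s)|\le\epsilon(s)$ for all $s\le t$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_s$, $S=S_s(\lambda_G\rho)$ and $S'=S_s(\epsilon\lambda_G\rho)$. If $r\le s$ and $I(r)>0$, then $I\ge1$ on $[0,r]$, so $S\ge\lambda_G\delta r$. Hence $S'\le\epsilon(s)S(1+\delta^2S/16)$. As $S'\le S/2$, convexity gives
\[
e^{S'}-1\le2\epsilon(s)(1+\delta^2S/16)(e^{S/2}-1).
\]
Using $Se^{-S/2}\le1$ and $\chi^2=\chi$, we get
\begin{align*}
\chi|e^{-S\mp S'}-e^{-S}|&\le\epsilon(s)\big[2\chi(e^{-S/2}-e^{-S})+\delta^2/8\big]\\
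&=\epsilon(s)\big[(1-\chi e^{-S})-(1-\chi e^{-S/2})^2+\delta^2/8\big].
\end{align*}
The variable $1-\chi e^{-S}$ has mean $\rho(s)$, and $1-\chi e^{-S/2}\ge\frac12(1-\chi e^{-S})$. By Jensen's inequality the square has mean at least $\delta^2/4$. This proves \eqref{strict}.

On $\Omega_\epsilon$, inequality \eqref{strict} gives $h^-(s)\le\lambda_G|\eta^-_s|/M$ and $\lambda_G|\eta^+_s|/M\le h^+(s)$. Since $h^\pm$ are continuous, the same holds with left limits. Suppose that the inclusions hold just before time $s$. Then $h^-(s)\le\lambda_G\rho^N(s^-)\le h^+(s)$, so a seed at time $s$ preserves them. Arrows and recovery marks always do. There are finitely many arrows, marks and seeds of height at most $2\lambda_G$ before time $t$, so the inclusions follow by induction. They imply $(1-\epsilon)\rho\le\rho^N\le(1+\epsilon)\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Let $X_i$ count the infectives of household $i$ in the forced process with pressure $\lambda_G\rho$. Fix $t$, take $\delta=\rho_0e^{-\gamma t}$, and let $\epsilon\le1/2$ be constant. By Ranga Rao's theorem \cite{RR}, averages of i.i.d.\ c\`adl\`ag processes on $[0,t]$ with integrable supremum norm converge uniformly to their mean, almost surely. The forced households are i.i.d.\ and bounded by $\nu_i$, and $M/N\to\pib$. So, almost surely, $\Omega_\epsilon$ holds for all large $N$.

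On $\Omega_\epsilon$, we have $X^N_i=X_i$ on $[0,t]$ unless household $i$ has a seed $(s,u)$ with $s\le t$ and $|u-\lambda_G\rho(s)|\le\epsilon\lambda_G$. These exceptional events are independent, do not depend on $N$, and have a common probability which is at most $2\epsilon\lambda_G\pib t$. Apply the strong law of large numbers to them, and let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Large time behaviour of the non-linear Markov process}\label{sec:large}

\subsection{A change of clock}

Let $\sigma(r)=\int_0^rI(s)ds$. Then $\sigma(\infty)=T$, $S_t(h)=\int_0^th(t-r)d\sigma(r)$, and
\begin{equation}\label{clock}
\sigma(r)\ge r\quad\text{as long as }I(r)>0 .
\end{equation}

\begin{lemma}\label{lem:mix}
If $w$ is non-decreasing and $w(-T)$ is integrable with $\E^+[w(-T)]=0$, then $\E^+[w(t-T);T>t]\le0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
On the clock $\sigma$, a household of size $n$ is a birth and death chain with upward rates $a_n(n-k)$ and downward rate $\gamma$, and $T$ is its passage time from $1$ to $0$. Such a time is a mixture of exponential variables \cite{Ke}. Indeed, this is clear if $a_n=0$. Otherwise its density is $\gamma p_s(1,1)$, where $p_s$ is the semigroup killed at $0$. By reversibility, $p_s(1,1)$ is a non-negative combination of decaying exponentials.

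Mixing over $n$, we may write $T=\mathcal E/\Theta$ under $\P^+$, with $\mathcal E$ standard exponential and independent of $\Theta>0$. By lack of memory,
\[
\E^+[w(t-T);T>t]=\E^+\Big[e^{-\Theta t}\,\E^+[w(-T)\mid\Theta]\Big].
\]
The first factor is non-increasing in $\Theta$. The second is non-decreasing and centred. The expectation of their product is therefore non-positive.
\end{proof}

\subsection{Logistic supersolutions and subsolutions}

\begin{lemma}\label{lem:super}
Let $y$ be the right hand side of \eqref{logistic} if $R_*>1$, and that of \eqref{critical} if $R_*\le1$. Then $y$ is a supersolution for every initial law with first marginal $\pi$.
\end{lemma}

\begin{proof}
Define $b\ge\lambda_G$ and an increasing function $W$ on $\R$ by
\[
b=\lambda_G,\quad W(t)=1+\frac{e^{\alpha t}-1}{\rs}\quad\text{if }R_*>1;\qquad
b=\frac{\lambda_G}{R_*},\quad W(t)=1+bt\quad\text{if }R_*\le1 .
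\]
In both cases $by=W'/W$ on $\R_+$, $y$ is decreasing and $y(0)=1$. From \eqref{alpha} in the first case, and from $b\,\E^+[T]=1$ in the second,
\[
\E^+[W(t-T)]=W(t)-W'(t)/b=W(t)(1-y(t)),\qquad t\geq 0.
\]
In particular $\E^+[W(-T)]=0$. Lemma~\ref{lem:mix} then gives
\begin{equation}\label{Wineq}
\E^+[W(t-T);T\le t]\ge W(t)(1-y(t)).
\end{equation}
On $\{T\le t\}$ we have $I(t)=0$ by \eqref{clock}, so $\chi_t=1$. On this event, \eqref{clock} and the monotonicity of $y$ also yield
\[
S_t(\lambda_Gy)\le\int_0^tb\,y(t-\sigma(r))\,d\sigma(r)=\log\frac{W(t)}{W(t-T)} .
\]
By \eqref{dual} and \eqref{Wineq}, it follows that $1-\Phi_t(\lambda_Gy)\ge1-y(t)$.
\end{proof}

\begin{lemma}\label{lem:subsol}
Let $R_*>1$ and $p\in(0,1)$. If the individuals are initially infected independently with probability $p$, then
\[
z(t)=\frac{p\,\rs}{p+(1-p)e^{-\alpha t}}
\]
is a subsolution.
\end{lemma}

\begin{proof}
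This time let $W(t)=1-p+pe^{\alpha t}$. On the whole of $\R$, $\lambda_Gz=W'/W$ and $z$ is increasing. So \eqref{clock} gives $e^{-S_t(\lambda_Gz)}\le W(t-\sigma(t))/W(t)$. Averaging \eqref{dual} over the initial set,
\[
1-\Phi_t(\lambda_Gz)\le\frac{\E^+\big[(1-p)^{I(t)}W(t-\sigma(t))\big]}{W(t)} .
\]
If $I(t)=0$, the integrand equals $W(t-T)$. If $I(t)\ge1$, then $W(t-\sigma(t))\le W(0)=1$, so the integrand is at most $1-p\le W(t-T)$. Finally, by \eqref{alpha},
\[
\E^+[W(t-T)]=1-p+p(1-\rs)e^{\alpha t}=W(t)(1-z(t)). \qedhere
\]
\end{proof}

\subsection{Convergence to equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The upper bounds in \eqref{logistic} and \eqref{critical} follow from Lemmas~\ref{lem:comp} and~\ref{lem:super}.

Let $R_*>1$ and $t_0=1/\gamma$. By concavity of $x\mapsto1-e^{-x}$, there is $g\le\lambda_G\min(\rho_0,\rs)/e$ such that $e^{-1}(1-e^{-g/\gamma})=p$. Let $B$ be the set of individuals which, during $[0,t_0]$, have a seed of height at most $g$ and no recovery mark. Individuals belong to $B$ independently with probability $p$.

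Let $\eta$ be the forced process with pressure $\lambda_G\rho$. Since $\rho\ge\rho_0/e$ on $[0,t_0]$, we have $B\subset\eta_{t_0}$. So $\rho(t_0+\cdot)$ is a supersolution for the initial condition of Lemma~\ref{lem:subsol}. Lemma~\ref{lem:comp} gives $\rho(t_0+\cdot)\ge z$, which is the lower bound in \eqref{logistic}.

To prove \eqref{wass}, build three more forced processes from the same marks:
\begin{itemize}
\item $\eta^\star$ starts from $\mu_\infty$ and has pressure $\alpha$, so $(\nu,|\eta^\star_t|)\sim\mu_\infty$ for all $t$;
\item $\overline\eta$ starts with everyone infected and has pressure $\lambda_Gy$;
\item $\underline\eta$ starts from $B$ at time $t_0$ and has pressure $\lambda_Gz(\cdot-t_0)$.
\end{itemize}
Both $\rho(t)$ and $\rs$ are at most $y(t)$, and at least $z(t-t_0)$ when $t\geq t_0$. Also $B\subset\eta^\star_{t_0}$, because $g\le\alpha$. Hence, for $t\ge t_0$, both $\eta_t$ and $\eta^\star_t$ lie between $\underline\eta_t$ and $\overline\eta_t$. By Lemmas~\ref{lem:super} and~\ref{lem:subsol},
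\[
d(\mu_t,\mu_\infty)\le\E|\overline\eta_t|-\E|\underline\eta_t|\le\pib\,\big(y(t)-z(t-t_0)\big)\le\pib\Big(1+\frac{\rs}p\,e^{\lambda_G/\gamma}\Big)e^{-\alpha t}.
\]
Since $\rs/p\le1/(c_0\rho_0)$, this is \eqref{wass} for $t\geq t_0$. For $t<t_0$, use $d\le\pib$.
\end{proof}

\subsection{Slow extinction below the threshold}

\begin{proposition}\label{prop:slow}
Take standard rates with $\lambda_L>\gamma$. There is a law $\pi$ with an exponential moment and $\E^+[T]<\infty$ such that, if $\rho_0=1$, then $\int_0^\infty t^\varepsilon\rho(t)dt=\infty$ for all $\varepsilon>0$ and all $\lambda_G>0$.
\end{proposition}

\begin{proof}
Take $\pi^+(n)$ proportional to $n^{-2}/\E_n[T]$. Then $\E^+[T]<\infty$, and $\pi$ has an exponential moment by \eqref{growth}. Let $D\ge T/\nu$ be the extinction time of $I$. By \eqref{dual}, $\rho(t)\ge\P^+(D>t)$. By Jensen's inequality and \eqref{growth},
\[
\E^+[D^{1+\varepsilon}]\ge\sum_n\pi^+(n)\big(\E_n[T]/n\big)^{1+\varepsilon}=\infty.\qedhere
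\]
\end{proof}

\section{Finite populations over long times}\label{sec:finite}

We work in the setting of Theorem~\ref{thm:finite}. Forced processes now live on the whole population, so that $\E|\eta^h_t|=M\Phi_t(h)$. If $h\le2\lambda_G$, each individual changes state at rate at most $\Lambda=\gamma+\lambda_L+2\lambda_G$. The constants $C,c$ may change from line to line, and never depend on the population.

\subsection{Concentration above the threshold}

\begin{lemma}\label{lem:conc}
Let $0<h_0\le h\le2\lambda_G$ and $\eta=\eta^h$. There is $c>0$, depending only on $h_0,\lambda_L,\lambda_G,\gamma$, such that for all $t\ge0$ and $x>0$,
\[
\P\Big(\sup_{t\le s\le t+1}\big||\eta_s|-\E|\eta_s|\big|>Mx\Big)\le6e^{-cMx^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $x\le1$. Let $F$ be a function of the infected set which changes by at most $1$ when one individual is added. Fix $s$, and set $G_r(A)=\E[F(\eta_s)\mid\eta_r=A]$ for $r\le s$. By Lemma~\ref{lem:infl}, a jump of the martingale $G_r(\eta_r)$ at time $r$ has size at most $Ce^{-h_0(s-r)/2}$. Jumps occur at rate at most $\Lambda M$. The associated exponential martingale gives, for $|\theta|\le1$,
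\begin{equation}\label{mgf}
\log\E\big[e^{\theta(F(\eta_s)-\E F(\eta_s))}\big]\le CM\theta^2\int_0^se^{-h_0(s-r)}dr\le CM\theta^2 .
\end{equation}

If $A$ has $k_i$ members in household $i$, let
\[
D_r(A)=\sum_i\big[(\nu_i-k_i)(a_{\nu_i}k_i+h(r))-\gamma k_i\big].
\]
For $s\in[t,t+1]$,
\[
|\eta_s|-\E|\eta_s|=\big(|\eta_t|-\E|\eta_t|\big)+\int_t^s\big(D_r(\eta_r)-\E D_r(\eta_r)\big)dr+\mathcal M_s,
\]
where $\mathcal M$ is a compensated sum of jumps $\pm1$ occurring at rate at most $\Lambda M$.

We claim that the supremum of the absolute value of each term exceeds $Mx/3$ with probability at most $2e^{-cMx^2}$. For the first term, use \eqref{mgf} and Markov's inequality, with $\theta$ a small multiple of $x$. For the second, \eqref{mgf} applies to $F=D_r/\Lambda$, so Jensen's inequality gives
\[
\E\exp\Big(\frac\theta\Lambda\int_t^{t+1}|D_r(\eta_r)-\E D_r(\eta_r)|dr\Big)\le2e^{CM\theta^2},
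\]
and we conclude in the same way. For the third, apply Doob's inequality to the exponential martingales of $\pm\theta\mathcal M$.
\end{proof}

\begin{proof}[Proof of \eqref{conc}]
By \eqref{logistic} and the bound $\rho(s)\ge\rho_0e^{-\gamma s}$, we have $\rho\ge c_0\delta^2$ on $\R_+$. Apply Lemma~\ref{lem:trap} on $[0,t+1]$ with this lower bound, the corresponding $\kappa$, and
\[
\epsilon(s)=\min\big\{1/2,\ x(1+\kappa(t+1-s))\big\}.
\]
The pressures $h^\pm$ lie in $[\lambda_Gc_0\delta^2/2,2\lambda_G]$. Lemma~\ref{lem:conc}, used on the intervals $[t-k,t-k+1]\cap\R_+$, gives
\[
\P(\Omega_\epsilon^c)\le12\sum_{k=0}^{\lceil t\rceil}\big(e^{-cMx^2(1+\kappa k)^2}+e^{-cM}\big).
\]
If $Mx^2\ge1$, this is at most $Ce^{-cMx^2}+C(1+t)e^{-cM}$. If $Mx^2<1$, the same bound holds trivially for a large enough $C$. On $\Omega_\epsilon$ we have $|\rho^N-\rho|\le(1+\kappa)x$ on $[t,t+1]$. It remains to replace $x$ by $x/(1+\kappa)$.
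\end{proof}

\begin{remark}\label{rem:iid}
Suppose that the households are i.i.d.\ with a law $\mu$ such that $\rho_0>0$ and $R_*>1$. The size-biased empirical laws converge almost surely to $\mu^+$ in total variation. So, by \eqref{dual}, their maps $\Phi_t(h)$ converge uniformly in $t$ and $h$. Two facts follow. First, for $0<\delta<\min(\rho_0,\rs)$, the inequalities $\rho_0>\delta$ and $1-\E^+[e^{-\lambda_G\delta T}]>\delta$ eventually hold for the empirical law. Hence Theorem~\ref{thm:finite}(i) applies, given the population, for all large $N$. Second, by \eqref{strict} with a constant $\epsilon$, the functions $(1\pm\epsilon)\rho$ are eventually a supersolution and a subsolution for the empirical law. Its non-linear prevalence therefore converges to $\rho$ uniformly on $\R_+$.
\end{remark}

\subsection{Conditioning on survival}

\begin{proof}[Proof of \eqref{cond}]
We may assume that $M$ is large. Recall that $\rs$ depends on the sizes but not on the initial infectives. Let $\mathcal G$ be the set of states with prevalence at least $\delta/2$. Apply \eqref{conc} with $\delta/2$, and integrate over $x\in[0,1]$. This gives $c_1>0$ such that, with $L=e^{c_1M}$ and from any state of $\mathcal G$,
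\[
\sup_{t\le2L}\E|\rho^N(t)-\rho(t)|\le CM^{-1/2}.
\]
As $\rho$ is bounded below, $\P(\tau>2L)\ge1/2$. This proves \eqref{cond} for $t\le2L$. By \eqref{logistic}, $|\rho(t)-\rs|\le CM^{-1/2}$ for $t\ge L$. Hence
\begin{equation}\label{fromG}
\E_A|\rho^N(t)-\rs|\le CM^{-1/2},\qquad A\in\mathcal G,\quad L\le t\le2L .
\end{equation}

We claim that, for every $A\ne\emptyset$,
\begin{equation}\label{claims}
\E_A\big[|\rho^N(2L)-\rs|;\tau>2L\big]\le CM^{-1/2},\qquad \P_A(\tau>2L)\ge c .
\end{equation}
Granting this, let $t>2L$. The Markov property at time $t-2L$ gives
\[
\E\big[|\rho^N(t)-\rs|;\tau>t\big]\le CM^{-1/2}\P(\tau>t-2L),\qquad\P(\tau>t)\ge c\,\P(\tau>t-2L),
\]
and \eqref{cond} follows by taking the ratio.

For the first claim, let $q=\lambda_G/(\lambda_G+2\gamma)$. Choose $\delta_1\in(0,\delta/2]$ with $\delta_1\log(1/q)\le c_1/2$, and let $k_1=\lceil\delta_1M\rceil$. While the number of infectives lies in $[1,k_1)$, jumps occur at rate at least $\gamma$, and each is an infection with probability at least $q$. Considering blocks of $k_1$ jumps, we see that the mean time needed to leave this range is at most $k_1q^{-k_1}/\gamma$. By \eqref{logistic} and \eqref{conc} applied with $\delta_1$, there is a constant $t_1$ such that, from any state with at least $k_1$ infectives, $\zeta_{t_1}\in\mathcal G$ with probability at least $1/2$.

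The hitting time $H$ of $\mathcal G\cup\{\emptyset\}$ thus satisfies $\E_A[H]\le2(k_1q^{-k_1}/\gamma+t_1)$. So $\P_A(H>L)\le M^{-1/2}$ for large $M$. The first claim follows from \eqref{fromG} and the strong Markov property at $H$.

For the second claim, let $j\in A$. By \eqref{selfdual}, $\P_A(\tau>2L)$ is at least the probability that $j\in\zeta_{2L}$ when everyone is initially infected. From that state, $\rho^N\ge\delta/2$ throughout $[2L-1,2L]$ with probability $1-o(1)$, by \eqref{conc} and \eqref{logistic}. With probability $e^{-\gamma}(1-e^{-\lambda_G\delta/2})$, the individual $j$ has, in this interval, a seed of height at most $\lambda_G\delta/2$ and no recovery mark. If both events occur, then $j\in\zeta_{2L}$. This proves \eqref{claims}.
\end{proof}

\subsection{At and below the threshold}

Assume that $R_*\le1$. Let $\varphi(r)=\lambda_G\E^+[I(r)]$, whose integral is $R_*$, and let $U=\sum_{k\ge0}\varphi^{*k}$ be its renewal measure. It has total mass $(1-R_*)^{-1}$. Also $U([t,t+1])\le U([0,1])\le C$, because $\varphi\le\lambda_Ge^{\lambda_L}$ on $[0,1]$. Hence, for a bounded $f\ge0$ and a constant $v>0$,
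\begin{equation}\label{renewal}
f\le v+\varphi*f\quad\Longrightarrow\quad f(t)\le v\min\{(1-R_*)^{-1},\,C(1+t)\}.
\end{equation}

Put $m(t)=\E[\rho^N(t)]$. Fix $t$ and a pressure $h$, and let $G_s(A)=M^{-1}\E[\,|\eta^h_t|\mid\eta_s^h=A]$. The generators of $\zeta$ and $\eta^h$ differ only through the global pressure. So Dynkin's formula for $G_s(\zeta_s)$ reads
\begin{equation}\label{duhamel}
m(t)-\Phi_t(h)=\int_0^t\E\big[(\lambda_G\rho^N(s)-h(s))K_s(\zeta_s)\big]ds,
\end{equation}
where, by duality,
\[
K_s(A)=\sum_j\big(G_s(A\cup\{j\})-G_s(A)\big)=\frac1M\sum_o\E\Big[|\xi^o_{t-s}|\,e^{-\int_0^{t-s}h(t-r)|\xi^o_r|dr};\ \xi^o_{t-s}\cap A=\emptyset\Big].
\]
Thus $K_s$ is non-increasing in $A$, and $0\le\lambda_GK_s\le\varphi(t-s)$. By the symmetry used in Lemma~\ref{lem:infl}, adding one individual to $A$ changes $K_s(A)$ by at most $\ell(t-s)/M$, where $\ell(r)=\sup_n\E_n[I(r)^2]$.

We shall use Harris' inequality \cite{H77}: for an attractive spin system started from a deterministic state, two non-decreasing functions of the state at a given time have non-negative covariance. With $h=\lambda_Gm$, the integrand in \eqref{duhamel} is $\lambda_G\Cov(\rho^N(s),K_s(\zeta_s))\le0$. So $m$ is a subsolution, and by Lemma~\ref{lem:comp} and \eqref{critical},
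\begin{equation}\label{dom}
m(t)\le\rho(t)\le\frac1{\lambda_Gt}.
\end{equation}

\begin{proof}[Proof of \eqref{sub}]
Let $\eta$ be the forced process with pressure $\lambda_G\rho$. We first show that a household of size $n$ contributes at most $Cn\E_n[T]$ to $\Var|\eta_t|$. If $\lambda_L>\gamma$, its contribution is at most $n^2$, and we use \eqref{growth}. If $\lambda_L\le\gamma$, Lemma~\ref{lem:infl} bounds the bracket of its martingale of conditional expectations by
\[
\Lambda n\int_0^\infty\E_n[I(r)]^2dr\le\Lambda n\E_n[T],
\]
since $\E_n[I(r)]\le1$. Summing over households, $\Var|\eta_t|\le CM\E^+[T]\le CM$.

Let $f(t)=\E|\rho^N(t)-\rho(t)|$. Each individual of the symmetric difference $\zeta_t\triangle\eta_t$ is reached from a seed which is active for exactly one of the two processes. Such seeds arrive at rate $\lambda_G|\rho^N(s)-\rho(s)|$ per individual, and the paths leaving them are independent of the past. Therefore $\E|\zeta_t\triangle\eta_t|\le M(\varphi*f)(t)$, and so $f\le CM^{-1/2}+\varphi*f$.

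The first bound in \eqref{sub} now follows from \eqref{renewal}. For the second, use \eqref{renewal} when $t\le M^{1/4}$. For larger $t$, use $f(t)\le2/(\lambda_Gt)$, which follows from \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii), $\lambda_L<\gamma$]
Let $\omega=\gamma-\lambda_L$ and $V_r(A)=\E_A|\zeta_r|$. By \eqref{selfdual}, $V_r(A)=\sum_o\P_{\{o\}}(\zeta_r\cap A\ne\emptyset)$. It follows that
\[
0\le V_r(A\cup\{j\})-V_r(A)\le V_r(\{j\}),\qquad\sum_{j\in A}\big(V_r(A)-V_r(A\setminus\{j\})\big)\le V_r(A).
\]
Apply \eqref{duhamel} with $h=0$ and initial set $\{j\}$. Together with Lemma~\ref{lem:infl}, this gives $V_r(\{j\})\le e^{-\omega r}+\int_0^r\varphi(r-s)V_s(\{j\})ds$. Hence
\[
V_r(\{j\})\le\int_{[0,r]}e^{-\omega(r-s)}U(ds)\le C.
\]

Consider the martingale $V_{t-s}(\zeta_s)$, $s\le t$. It has mean $Mm(t)$, and its jumps are bounded by $C$. The expected total size of its downward jumps is at most
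\[
\gamma\int_0^t\E[V_{t-s}(\zeta_s)]ds=\gamma tMm(t).
\]
If $\mathcal L$ is the generator of $\zeta$, the expected signed sum of its jumps is
\[
\int_0^t\E[\mathcal LV_{t-s}(\zeta_s)]ds=tMm'(t)\le(\lambda_L+\lambda_G)tMm(t).
\]
The expected sum of the squared jumps is thus at most $CtMm(t)$. By \eqref{dom}, we conclude that $\Var\rho^N(t)\le C/M$ for all $t$.

It remains to bound $\rho-m$. Take $h=\lambda_G\rho$ in \eqref{duhamel}. The map $A\mapsto K_s(A)+\ell(t-s)|A|/M$ is non-decreasing, so Harris' inequality yields
\[
-\Cov(\rho^N(s),K_s(\zeta_s))\le\ell(t-s)\Var\rho^N(s).
\]
Comparing $I$ with a linear birth and death process with rates $\lambda_L$ and $\gamma$ gives $\ell(r)\le Ce^{-\omega r}$. Hence $\rho-m\le C/M+\varphi*(\rho-m)$. By \eqref{renewal} and \eqref{dom},
\[
0\le\rho(t)-m(t)\le\min\Big\{\frac{C(1+t)}M,\ \frac1{\lambda_Gt}\Big\}\le\frac C{\sqrt M}.
\]
Together with the variance bound, this completes the proof.
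\end{proof}

\end{document}
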